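\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the monotonicity of the isoperimetric profile
under quantitative measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delabie, Koivisto, Le Ma\^itre and Tessera proved that the
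$\ell^p$-isoperimetric profile is monotone under measure equivalence couplings
with suitably integrable cocycles. We give a short, self-contained proof, in
which a single elementary inequality is integrated over the orbits of the
coupling. The same argument applies to all measure sub-quotient couplings, so
the ``at most $m$-to-one'' hypothesis in the asymmetric versions of their
theorem is unnecessary.
\end{abstract}

\section{Introduction}

By the theorem of Ornstein and Weiss \cite{OW80}, measure equivalence cannot
tell two infinite amenable groups apart. This changes when the cocycles of the
coupling are required to be integrable. Bowen showed that volume growth is then
preserved \cite[App.~B]{Aus16}. Delabie, Koivisto, Le Ma\^itre and Tessera
\cite{DKLMT22} did the same for the isoperimetric profile, which also separates
many amenable groups of exponential growth. The purpose of this note is to
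simplify the proof of their theorem.

\subsection{Monotonicity of the isoperimetric profile}

\paragraph{The profile.}
Let $\Gamma$ be a group with a finite generating set $S_\Gamma$, and let
$1\leq p<\infty$. For $f\colon\Gamma\to\R$ and $n\geq1$, put
\[
\norm{\nabla f}_p^p=\sum_{s\in S_\Gamma}\sum_{\gamma\in\Gamma}
\abs{f(s\gamma)-f(\gamma)}^p
\qquad\text{and}\qquad
j_{p,\Gamma}(n)=\sup_{0<\abs{\supp f}\leq n}\frac{\norm f_p}{\norm{\nabla f}_p}.
\]
The function $j_{p,\Gamma}$ is the \emph{$\ell^p$-isoperimetric profile} of
$\Gamma$. It takes finite values when $\Gamma$ is
infinite.\footnote{From any point one can leave $\supp f$ in at most $n$ steps,
so $\norm f_\infty\leq n\norm{\nabla f}_p$.}
We write $u\succcurlyeq v$ if $v(n)=O(u(Cn))$ for some constant $C$.

\paragraph{The monotonicity theorem.}
The terminology for couplings is recalled in Section~\ref{sec:couplings}.

\begin{thmintro}[{\cite[Thm.~1.1]{DKLMT22}}]\label{thm:ME}
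Let $\Gamma$ and $\Lambda$ be finitely generated groups with a
$(\varphi,\LL^0)$ measure equivalence coupling from $\Gamma$ to $\Lambda$.
\begin{enumerate}[(i)]
\item If $\varphi(t)=t^p$ with $p\geq1$, then
$j_{p,\Gamma}\succcurlyeq j_{p,\Lambda}$.
\item If $\varphi$ and $t\mapsto t/\varphi(t)$ are non-decreasing, then
$j_{1,\Gamma}\succcurlyeq\varphi\circ j_{1,\Lambda}$.
\end{enumerate}
\end{thmintro}

We prove the following statement, of which (i) is the case $\varphi(t)=t^p$ and
(ii) is the case $p=1$.

\begin{thmintro}\label{thm:main}
Let $1\leq p<\infty$, and let $\varphi\colon(0,\infty)\to(0,\infty)$ be such
that $\varphi$ and $t\mapsto t^p/\varphi(t)$ are non-decreasing. If there is a
$\varphi$-integrable measure sub-quotient coupling from a finitely generated
group $\Gamma$ to a finitely generated group $\Lambda$, then
\[
(j_{p,\Gamma})^p\succcurlyeq\varphi\circ j_{p,\Lambda}.
\]
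\end{thmintro}

Theorem~\ref{thm:main} also contains the asymmetric forms of
Theorem~\ref{thm:ME} \cite[Thms.~4.3 and~4.4]{DKLMT22}. These assume that the
coupling is either a quotient coupling or ``at most $m$-to-one'', and
\cite[Rem.~4.6]{DKLMT22} asks whether the latter condition is needed. The
answer is that it is not.

\subsection{Earlier proofs}

\paragraph{The original argument.}
In \cite[\S4]{DKLMT22}, a function on $\Lambda$ is induced to the coupling
space and then restricted to the $\Gamma$-orbits. The difficulty is to find an
orbit on which the restriction has small support, small gradient and large norm
all at once. For measure equivalence, the authors cover three quarters of the
fundamental domain $X_\Gamma$ by finitely many translates of the fundamental
domain $X_\Lambda$, and they modify the function accordingly. They then show
that each of the three conditions holds on so large a part of $X_\Gamma$ that
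the three parts must meet. This requires $X_\Gamma$ to have finite measure, and
the $m$-to-one case is treated separately.

\paragraph{Later work.}
The special case of orbit equivalence, where $X_\Gamma=X_\Lambda$, is known to
be much easier; see \cite[Thm.~1.4.6]{Dum26}. Correia and Paucar \cite{CP25}
gave a second proof of Theorem~\ref{thm:ME}, valid for unimodular locally
compact groups, which we do not consider here. They pass to an ergodic coupling
and use the bijections that the cocycles induce between return sets to
$X_\Gamma\cap X_\Lambda$.

The closest work is that of Correia \cite[Thm.~A]{Cor26}, which extends an
estimate of Jiao \cite{Jia26} for free abelian groups. For $p=1$ and measure
subgroup couplings between amenable groups, Correia proves a form of our
inequality~\eqref{eq:tail} with no $m$-to-one hypothesis. In that setting, the
removal of the hypothesis is thus essentially due to him. His proof is a double
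counting along a F\o lner sequence of $\Gamma$, and it relies on Mukherjee's
theorem \cite{Muk26} that $n/j_{1,\Gamma}(n)$ is equivalent to an increasing
function.

\paragraph{What is borrowed and what is new.}
The induced function and the estimate of its gradient (Lemma~\ref{lem:upper})
come from \cite[\S\S4.2--4.3]{DKLMT22}. So does the idea of bounding its norm
from below by a sum without multiplicities \cite[Lem.~4.21]{DKLMT22}. The set
$X_\Gamma\cap X_\Lambda$ is used in \cite{CP25,Cor26}, and the truncated moments
in~\eqref{eq:tail} appear in \cite{Jia26,Cor26}.

The new step is inequality~\eqref{eq:orbit}, in which the constraint on the
support becomes an additive error term. The inequality then holds on
\emph{every} orbit and can simply be integrated. As a result, we do not select
orbits or modify the function, and we use no ergodicity, no F\o lner sequence
and no regularity property of the profile.

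\subsection{Plan of the paper}
Section~\ref{sec:couplings} contains the definitions. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}, using none of the results quoted above.

\section{Couplings and integrability}\label{sec:couplings}

\begin{convention}
The groups $\Gamma$ and $\Lambda$ have finite generating sets $S_\Gamma$ and
$S_\Lambda$, and $\abs\lambda$ is the word length of $\lambda\in\Lambda$. A
\emph{fundamental domain} is a Borel set meeting every orbit in exactly one
point. Invariant null sets are discarded without comment.
\end{convention}

The following two definitions are those of \cite[\S2]{DKLMT22}.

\begin{definition}
A \textbf{measure sub-quotient coupling} from $\Gamma$ to $\Lambda$ consists of
a standard Borel space $\Omega$, a non-zero $\sigma$-finite measure $\mu$ on
it, and commuting measure-preserving actions of $\Gamma$ and $\Lambda$, both
denoted by $*$, such that:
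\begin{enumerate}[(i)]
\item the $\Gamma$-action is free and has a fundamental domain;
\item the $\Lambda$-action has a specified fundamental domain $X_\Lambda$ of
finite measure.
\end{enumerate}
It is a \textbf{subgroup} coupling if the $\Lambda$-action is free, a
\textbf{quotient} coupling if $\Gamma$ has a fundamental domain of finite
measure, and a \textbf{measure equivalence} coupling if both conditions hold.
\end{definition}

Enumerate $\Lambda$ in order of non-decreasing length. For $\gamma\in\Gamma$
and $x\in X_\Lambda$, let $\alpha(\gamma,x)$ be the first element of $\Lambda$
such that
\[
\alpha(\gamma,x)*\gamma*x\in X_\Lambda .
\]
The map $\alpha$ is Borel, and it is the usual cocycle when $\Lambda$ acts
freely. In all cases, $\abs{\alpha(\gamma,x)}$ is the distance from $\gamma*x$
to $X_\Lambda$ in the Schreier graph of the $\Lambda$-action.

\begin{definition}
Let $\varphi\colon(0,\infty)\to(0,\infty)$ be non-decreasing, and set
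$\varphi(0)=0$. The coupling is \textbf{$\varphi$-integrable} if for each
$\gamma\in\Gamma$ there is $c_\gamma>0$ with
\[
\int_{X_\Lambda}\varphi\bigl(\abs{\alpha(\gamma,x)}/c_\gamma\bigr)\,d\mu(x)<\infty.
\]
A $\varphi$-integrable measure equivalence coupling is also called a
$(\varphi,\LL^0)$ measure equivalence coupling.
\end{definition}

\section{Proof of the monotonicity theorem}\label{sec:proof}

Fix a measure sub-quotient coupling from $\Gamma$ to $\Lambda$, and rescale
$\mu$ so that $\mu(X_\Lambda)=1$. We may assume that $\Gamma$ is infinite,
since otherwise $j_{p,\Gamma}(n)=\infty$ for large $n$. Then
$\mu(\Omega)=\infty$, so $\Lambda$ is infinite too.

The $\Gamma$-translates of a fundamental domain for $\Gamma$ are fundamental
domains, and they cover $X_\Lambda$. We can therefore choose one of them,
$X_\Gamma$, and then an integer $K\geq1$, such that
\[
Z=X_\Gamma\cap X_\Lambda\quad\text{satisfies}\quad\mu(Z)\geq 2/K.
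\]
Since $\Omega$ is the disjoint union of the sets $\gamma*X_\Gamma$, every Borel
function $u\geq0$ on $\Omega$ satisfies
\begin{equation}\label{eq:unfold}
\int_{X_\Gamma}\sum_{\gamma\in\Gamma}u(\gamma*y)\,d\mu(y)=\int_\Omega u\,d\mu.
\end{equation}

\subsection{The induced function}

Let $n\geq1$, and let $f\colon\Lambda\to\R$ satisfy $\norm f_p=1$ and
$\abs{\supp f}\leq n$. Define $\tilde f\colon\Omega\to[0,1]$ and the norm of
its gradient by
\[
\tilde f(\omega)^p=\sum_{\lambda\in\Lambda}\abs{f(\lambda)}^p\,
\one_{X_\Lambda}(\lambda*\omega),
\qquad
\norm{\nabla\tilde f}_p^p=\sum_{s\in S_\Gamma}\int_\Omega
\bigl|\tilde f(s*\omega)-\tilde f(\omega)\bigr|^p\,d\mu(\omega).
\]
We bound this gradient from below using the profile of $\Gamma$, and from above
using the gradient of $f$.

\begin{lemma}\label{lem:lower}
We have $j_{p,\Gamma}(Kn)^p\,\norm{\nabla\tilde f}_p^p\geq 1/K$.
\end{lemma}

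\begin{proof}
For $y\in X_\Gamma$, define $f^y\colon\Gamma\to\R$ by
$f^y(\gamma)=\tilde f(\gamma*y)$, and put
\[
h(y)=\sum_{\gamma\in\Gamma}\sum_{\lambda\in\Lambda}\abs{f(\lambda)}^p\,
\one_Z(\lambda*\gamma*y).
\]
As $Z\subseteq X_\Lambda$, we have $h(y)\leq\norm{f^y}_p^p$. As
$Z\subseteq X_\Gamma$, for each $\lambda$ at most one $\gamma$ sends
$\lambda*y$ into $Z$, so we also have $h(y)\leq\norm f_p^p=1$. It follows that
\begin{equation}\label{eq:orbit}
h(y)\leq\frac{\abs{\supp f^y}}{Kn}+j_{p,\Gamma}(Kn)^p\,\norm{\nabla f^y}_p^p .
\end{equation}
Indeed, if $\abs{\supp f^y}>Kn$, then the first term on the right exceeds $1$.
Otherwise the second term is at least $\norm{f^y}_p^p$, by definition of the
profile.

Now integrate \eqref{eq:orbit} over $X_\Gamma$, applying \eqref{eq:unfold} to
each of its three terms. This gives
\[
\mu(Z)\leq\frac{\mu(\supp\tilde f)}{Kn}
+j_{p,\Gamma}(Kn)^p\,\norm{\nabla\tilde f}_p^p .
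\]
The support of $\tilde f$ is the union of the sets $\lambda^{-1}*X_\Lambda$ for
$\lambda\in\supp f$, so it has measure at most $n$. Since $\mu(Z)\geq2/K$, the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:upper}
We have
$\displaystyle\norm{\nabla\tilde f}_p^p\leq\sum_{s\in S_\Gamma}\int_{X_\Lambda}
\min\bigl(2,\ \abs{\alpha(s,x)}\,\norm{\nabla f}_p\bigr)^p\,d\mu(x)$.
\end{lemma}

\begin{proof}
Let $s\in S_\Gamma$ and $\omega\in\Omega$. Let $x$ be the point of $X_\Lambda$
in the $\Lambda$-orbit of $\omega$, and put $a=\alpha(s,x)$. Then $a*s*x$ is
the point of $X_\Lambda$ in the $\Lambda$-orbit of $s*\omega$. Hence
$a\lambda*s*\omega\in X_\Lambda$ if and only if $\lambda*\omega=x$, that is, if
and only if $\lambda*\omega\in X_\Lambda$. So $\tilde f(s*\omega)$ and
$\tilde f(\omega)$ are the $\ell^p$-norms of $\lambda\mapsto f(a\lambda)$ and
of $f$ on the same set $\{\lambda:\lambda*\omega\in X_\Lambda\}$. By the
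triangle inequality,
\[
\bigl|\tilde f(s*\omega)-\tilde f(\omega)\bigr|^p\leq
\sum_{\lambda\,:\,\lambda*\omega\in X_\Lambda}
\bigl|f\bigl(\alpha(s,\lambda*\omega)\lambda\bigr)-f(\lambda)\bigr|^p .
\]
Integrating, and substituting $x=\lambda*\omega$ in the term of index
$\lambda$, we get
\[
\int_\Omega\bigl|\tilde f(s*\omega)-\tilde f(\omega)\bigr|^p\,d\mu(\omega)\leq
\int_{X_\Lambda}\norm{f(\alpha(s,x)\,\cdot\,)-f}_p^p\,d\mu(x).
\]
For every $a\in\Lambda$, the norm $\norm{f(a\,\cdot\,)-f}_p$ is at most
$2\norm f_p=2$. It is also at most $\abs a\,\norm{\nabla f}_p$, by telescoping
along a shortest word for $a$. It remains to sum over $s$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n\geq1$, choose $f$ as above with
$\norm{\nabla f}_p\leq2/j_{p,\Lambda}(n)$. The two lemmas give
\begin{equation}\label{eq:tail}
\frac1{j_{p,\Gamma}(Kn)^p}\leq2^pK\sum_{s\in S_\Gamma}\int_{X_\Lambda}
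\min\left(1,\frac{\abs{\alpha(s,x)}}{j_{p,\Lambda}(n)}\right)^pd\mu(x).
\end{equation}
For $t\geq0$ and $r>0$ we have $\min(1,t/r)^p\leq\varphi(t)/\varphi(r)$. This
follows from the monotonicity of $\varphi$ when $t\geq r$, and from that of
$t^p/\varphi(t)$ when $0<t<r$. Taking $r=j_{p,\Lambda}(n)$, we obtain
\[
\varphi\bigl(j_{p,\Lambda}(n)\bigr)\leq
\left(2^pK\sum_{s\in S_\Gamma}\int_{X_\Lambda}
\varphi\bigl(\abs{\alpha(s,x)}\bigr)\,d\mu(x)\right)j_{p,\Gamma}(Kn)^p .
\]
The same two monotonicity assumptions give
$\varphi(t)\leq\max(1,c)^p\,\varphi(t/c)$ for every $c>0$. The factor in
parentheses is therefore finite by $\varphi$-integrability. Neither this factor
nor $K$ depends on $n$, which proves the theorem.
\end{proof}

\begin{thebibliography}{DKLMT22}

\bibitem[Aus16]{Aus16}
T.~Austin, \emph{Integrable measure equivalence for groups of polynomial
growth}, with an appendix by L.~Bowen, Groups Geom. Dyn. \textbf{10} (2016),
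117--154.

\bibitem[Cor26]{Cor26}
C.~Correia, \emph{On tail behaviour of cocycles in measure subgroup couplings
between amenable groups}, arXiv:2612.31073.

\bibitem[CP25]{CP25}
C.~Correia and J.~Paucar, \emph{Obstructions for quantitative measure
equivalence between locally compact groups}, arXiv:2510.25321.

\bibitem[DKLMT22]{DKLMT22}
T.~Delabie, J.~Koivisto, F.~Le Ma\^itre and R.~Tessera, \emph{Quantitative
measure equivalence between amenable groups}, Ann. H. Lebesgue \textbf{5}
(2022), 1417--1487; arXiv:2002.00719.

\bibitem[Dum26]{Dum26}
V.~Dumoncel, \emph{Analytic, geometric and measured aspects of lamplighter-like
groups}, arXiv:2609.33756.

\bibitem[Jia26]{Jia26}
C.~Jiao, \emph{Sharp iterated-logarithmic thresholds for quantitative measure
and orbit equivalence between integer lattices}, arXiv:2609.15816.

\bibitem[Muk26]{Muk26}
M.~Mukherjee, \emph{Exact and monotone isoperimetric profiles},
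arXiv:2509.22260.

\bibitem[OW80]{OW80}
D.~Ornstein and B.~Weiss, \emph{Ergodic theory of amenable group actions.~I:
The Rohlin lemma}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 161--164.

\end{thebibliography}

\end{document}
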